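\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\half}[1]{\lceil #1/2\rceil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
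\newtheorem{para}[theorem]{}
\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection.\Alph{equation}}

\title{Motivic intersection complex beyond abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Vaish showed that the intermediate extension of a Chow motive exists, uniquely up to unique isomorphism, when the boundary fibres of a smooth model are built from abelian varieties of dimension $\le 2$. We weaken the hypotheses on the model, on its fibres and on the dimension of the abelian varieties. In particular every klt variety of dimension $\le 5$ has a motivic intersection complex in the strong sense of Wildeshaus. So do the Baily--Borel compactifications of the genus two Hilbert--Siegel varieties and of their unitary analogues, over any totally real field. We also show that Vaish's theorem with no bound on the dimension is equivalent to Beauville's vanishing conjecture in degrees $\le -2$.
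\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $j:V\hookrightarrow X$ be a dense open immersion and $N$ a Chow motive over $V$. We call a Chow motive $M$ over $X$ with $j^*M\cong N$ a \emph{rigid extension} of $N$ if $\End(M)\to\End(N)$ is bijective. This is the characterization of the intermediate extension $j_{!*}N$ given by Wildeshaus in \cite{Wi12}, and it determines $M$ up to unique isomorphism. For $V$ smooth and $N=1_V$ one obtains the motivic intersection complex $IM_X$.

Few existence results are known. Semismall resolutions were treated by de Cataldo and Migliorini \cite{dCM1}, who also found a motivic decomposition for resolutions of threefolds \cite{dCM2}. Wildeshaus constructed extensions for all Shimura varieties, but with only a nilpotent kernel on endomorphisms \cite{Wi17}. These are rigid when certain weights are absent from the boundary \cite{Wi20,Cav}, a condition which excludes constant coefficients. Vaish \cite[3.2.7]{Va18} proved rigidity for summands of $h^n$ of an abelian scheme over $V$, provided it has a smooth model $Y$, proper over $X$, whose boundary fibres are of abelian type of dimension $\le 2$. Recently Rastogi and Vaish \cite{RV} constructed a rigid $IM_X$ for every threefold.

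\subsection{}
Our main theorem contains the last two existence results. Call a smooth projective variety \emph{tame} if it is finite dimensional in the sense of Kimura and satisfies the Lefschetz standard conjecture. Abelian varieties are tame. Let $\cT_d$ be the thick subcategory of motives spanned by the Tate twists of tame varieties of dimension $\le d$.

\begin{theorem*}[See \ref{main}]
Let $\pi:Y\to X$ be a proper surjective morphism of varieties, where $Y$ is either smooth, or klt of dimension $\le 5$, and put $e=\dim Y-\dim X$. Let $V\subset X$ be dense open with $V$ and $W=\pi^{-1}V$ smooth. Let $N$ be a summand of $\pi_*1_W$ which realizes to a local system $\cL$ placed in degree $n$. Assume that every point $x\in X-V$, of codimension $c$ say, satisfies one of the following.
\begin{enumerate}[(a)]
\item $Y$ is smooth along $Y_x$, the motive $h(Y_x)$ lies in $\cT_d$ for some $d$, and $\Gr^W_u\mathcal H^{u-n}(IC(\cL))$ vanishes at $x$ for $2\half{(n+c)}+2-d\le u<n+c$.
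\item $\pi$ is projective, $N$ is symmetric, and $h(Y_x)$ lies in the span of $\cT_2$ and the motives of arbitrary varieties of dimension $\le\half{(e+c)}$.
\end{enumerate}
Then $N$ has a rigid extension, and it realizes to $IC(\cL)[-n]$.
\end{theorem*}

Symmetry (see \ref{situation}) is automatic if $n=e$, or if $N$ is a summand of $h^n$ of an abelian scheme. The range of $u$ in (a) is empty for $d\le2$, which gives the theorem of Vaish. He also assumes that a weak extension exists and has the correct realization; here these are conclusions. The range is empty as well for $d=3$ and $n+c$ odd.

When $\dim Y\le 5$, the hypothesis on the fibres in (b) only involves the birational types of the divisors of $Y$ which $\pi$ contracts by three or more dimensions (see \ref{divisors}). For $\pi$ the identity it is vacuous:

\begin{corollary*}[See \ref{klt}]
Every klt variety $X$ of dimension $\le5$ has a rigid motivic intersection complex $IM_X$, which realizes to $IC_X$.
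\end{corollary*}

A resolution of such an $X$ can have four dimensional fibres. Nothing is assumed about their finite dimensionality or about the standard conjectures for them. There is a log canonical variant in \ref{lc}. Condition (a) gives Shimura varieties for which $d$ is unbounded:

\begin{corollary*}[See \ref{shimura}]
Let $X$ be the Baily--Borel compactification of a Shimura variety of neat level whose group $G$ satisfies the usual condition $(+)$ on its centre. If all simple factors of $G^{ad}_\CC$ have rank $\le2$, then $X$ has a rigid motivic intersection complex.
\end{corollary*}

This includes $G^{ad}=\mathrm{Res}_{F/\Q}PGSp_4$ and $\mathrm{Res}_{F/\Q}PU(2,1)$ for every totally real $F$. In both cases $d=[F:\Q]$.

\subsection{}
One would like to delete the weight condition from (a) altogether. We do not prove this, but we determine exactly what it amounts to.

\begin{theorem*}[See \ref{beauville}]
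Rigid extensions exist for boundary fibres of abelian type of every dimension if and only if Beauville's groups $CH^p_{(s)}(A)$ vanish for all $s\le-2$, all $p$ and all complex abelian varieties $A$.
\end{theorem*}

The bound $5$ is of the same nature. The statement for klt sixfolds would imply that every cycle of codimension $4$ on the square of a smooth sextic fivefold is a sum of exterior products (see \ref{cones}).

\subsection{}
We do not use the motivic Morel truncations of \cite{Va17,Va18,RV}. Rigidity of $M$ follows from the vanishing of $\Hom(x^*M,x^!M)$ at the boundary points $x$. This group only sees the parts of weight zero, and it is controlled by divisor classes when these parts have at most about half the expected dimension. The use of minimal weight zero parts comes from Wildeshaus \cite{Wi17}, and the use of the map $x^!\to x^*$ to split off summands comes from de Cataldo and Migliorini \cite{dCM1,dCM2}. The reduction to divisors is in the spirit of the vanishing results of \cite{Va17}.

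The fibres of a resolution of a klt fourfold or fivefold exceed this dimension by one. The main new ingredient, \ref{curves}, removes the excess. It says that on a log resolution of a klt variety of any dimension, intersection with the exceptional divisors $E_i$ maps the contracted $1$-cycles onto $\bigoplus CH_0(E_i)$. We prove it by following the $E_i$ through a minimal model program, as de Fernex, Koll\'ar and Xu do for the dual complex \cite{dFKX}, using the rational chain connectedness theorem of Hacon and McKernan \cite{HM}. The argument of Bloch and Srinivas \cite{BS} turns it into a relative correspondence, and \ref{algebraic} turns the correspondence into a projector.

\subsection{Outline}
Section \ref{sec:prelim} collects known facts. In \S\ref{sec:field} we work over a field, and in \S\ref{sec:spread} we deduce a criterion for rigidity over a base. Klt singularities are treated in \S\ref{sec:klt}, and the main theorem is proved in \S\ref{sec:main}. Its limits are discussed in \S\ref{sec:limits}, and Shimura varieties in \S\ref{sec:shimura}.

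\subsection{Notation}
The base field $k$ is a subfield of $\CC$, and schemes are separated and of finite type. Varieties over $k$ are integral. Smooth projective varieties over a residue field may be disconnected. A variety $Y$ is \emph{klt} if $(Y,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$. For a Zariski point $x$ we write $\bar x$ for its closure and $c(x)$ for its codimension.

Motives and Chow groups have rational coefficients, and $M\{l\}=M(l)[2l]$. The \emph{span} of a collection of objects is the smallest thick subcategory containing it. An endomorphism is \emph{algebraic} if it is killed by a nonzero polynomial over $\Q$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motivic sheaves}

\begin{para}\label{weights}
Let $DM(X)$ be the category of constructible Beilinson motives, with its six functors, its duality $\DD$ and its continuity property \cite{CD}. It is idempotent complete and carries a weight structure whose heart is the category of Chow motives \cite{Heb,Bo14}. If $A$ has weights $\le0$ and $B$ has weights $\ge0$, then $\Hom(A,B[1])=0$. The functors $f^*,f_!$ preserve weights $\le0$, the functors $f_*,f^!$ preserve weights $\ge0$, and $\DD$ exchanges the two conditions. The weight structure restricts to the span of any collection of Chow motives, and its heart there consists of the summands of finite sums of members of the collection \cite{Bo10}.

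For a scheme $f:Z\to\operatorname{Spec}K$ over a field we put $h(Z)=f_*1$, $h_c(Z)=f_!1$ and $h_c(Z,M)=f_!M$. For $A\in DM(K)$ and $w\in\Z$ we put
\[ D_wA=A^\vee\{-w\}. \]

Let $x\in X$ and $\iota:\bar x\hookrightarrow X$. We write $x^*M$ and $x^!M$ for the restrictions of $\iota^*M$ and $\iota^!M$ to $x$, and $\alpha$ for the natural maps $\iota^!\to\iota^*$ and $x^!\to x^*$. If $M$ is a Chow motive, then $x^*M$ has weights $\le0$ and $x^!M$ has weights $\ge0$. An isomorphism $\DD M\cong M\{m\}$ induces
\begin{equation}\label{selfdual}
D_{m-\dim\bar x}(x^!M)\cong x^*M .
\end{equation}
\end{para}

\begin{para}\label{realization}
Let $r:DM(X)\to D^bMHM(X_\CC)$ be the Hodge realization of Tubach \cite{Tub}. It commutes with the six functors, hence respects weights. An object $A$ of $DM(k(x))$ spreads out over a dense open subset of $\bar x$. We let $H^u(A)$ be the $u$-th cohomology sheaf of its realization, viewed as the germ of a variation of mixed Hodge structure. If $A$ has weights $\le0$, then $H^u(A)$ has weights $\le u$, and dually.

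If $M$ is a Chow motive on $X$, then $r(M)$ is pure, so it is a direct sum of shifted intersection complexes \cite{Sai}. Put
\[ I^u_x(M)=\operatorname{im}\big(\alpha:H^u(x^!M)\to H^u(x^*M)\big). \]
By the support conditions, $I_x^*(M)$ is the generic stalk of the sum of those summands whose support is $\bar x$. In particular $I^u_x(M)$ is pure of weight $u$.

We normalize $IC(\cL)$ so that it restricts to $\cL$. Suppose that $r(M)=IC(\cL)[-n]$, that $c(x)>0$, and that $w=n+c(x)$. The support condition and a polarization of $\cL$ give
\begin{equation}\label{support}
H^u(x^*M)=0\ \text{ for }u\ge w,\qquad H^u(D_wx^!M)\cong H^u(x^*M)\ \text{ for all }u .
\end{equation}
\end{para}

\subsection{Chow motives over a field}
Let $K$ be a finitely generated extension of $k$.

\begin{definition}
A smooth projective variety over $K$ is \emph{tame} if its geometric components have finite dimensional motives and satisfy the Lefschetz standard conjecture. Examples are curves, abelian varieties over finite extensions of $K$, and surfaces with finite dimensional motive. Let $\cT_d\subset DM(K)$ be the span of the $h(Z)\{l\}$ with $Z$ tame, $\dim Z\le d$ and $l\in\Z$. A \emph{tame motive} is a Chow motive lying in some $\cT_d$.
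\end{definition}

\begin{para}\label{tame}
Homologically trivial endomorphisms of a tame motive are nilpotent \cite{Kim}. Homological and numerical equivalence agree for morphisms of tame motives \cite{Kle}, and numerical motives are semisimple \cite{Jan}. This has the following consequences.
\begin{enumerate}
\item Every endomorphism of a tame motive is algebraic. A tame motive without cohomology is zero.
\item A morphism of tame motives which is injective on cohomology has a left inverse.
\item If $Z$ is tame of pure dimension $m$, there is a Chow--K\"unneth decomposition $h(Z)=\bigoplus h^i(Z)$ with $h^{2m-i}(Z)\cong h^i(Z)\{i-m\}$ and $h^i(Z)^\vee\cong h^i(Z)\{i\}$.
\end{enumerate}
For an arbitrary smooth projective $Z$, Murre's projectors give $h(Z)=h^0(Z)\oplus h^1(Z)\oplus h^{\ge2}(Z)$, with the first two terms in $\cT_1$ \cite[\S4]{Sch}.
\end{para}

\begin{definition}
Let $\cS_m$ be the span of the $h(Z)\{-l\}$ with $Z$ any smooth projective variety, $l\in\Z$ and $\dim Z+l\le m$.
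\end{definition}

We have $\cS_m\{-l\}=\cS_{m+l}$. The Chow motives in $\cS_m$ are the summands of the motives $h(Z)^\vee\{-m\}$ with $Z$ smooth projective. By localization and resolution of singularities, $\cS_m$ contains $h_c(Z)$ for every scheme $Z$ of dimension $\le m$.

\begin{lemma}[Bloch--Srinivas]\label{diagonal}
Let $F$ be smooth projective of pure dimension $m$ over $K$, and let $\psi:C\to h(F)$ be a morphism of Chow motives. Assume that $\Hom(1\{-m\},C_\Omega)\to CH_0(F_\Omega)$ is onto for every algebraically closed $\Omega\supset K$. Then there is a $\sigma:h(F)\to C$ such that $1-\psi\sigma$ factors through a Chow motive in $\cS_{m-1}$.
\end{lemma}
\begin{proof}
By a norm argument the surjectivity holds over every extension of $K$. For a Chow motive $C'$ we have $\Hom(h(F),C')=\Hom_{DM(F)}(1\{-m\},C'_F)$. By localization for Chow groups, this group maps onto $\bigoplus_\xi\Hom(1\{-m\},C'_{K(\xi)})$, where $\xi$ runs over the generic points of $F$. An element of the kernel factors through $h(F)\to h(F')$, with $F'$ a resolution of a divisor of $F$. So it suffices to choose $\sigma$ such that $\psi\sigma$ and $1$ agree at every $\xi$.
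\end{proof}

\subsection{Rigid extensions}
Let $\iota:Z\hookrightarrow X$ be closed, with open complement $j$. A morphism $\gamma:\iota^*M\to\iota^!M'$ induces $[\gamma]:M\to\iota_*\iota^*M\to\iota_*\iota^!M'\to M'$. One has $\iota^*[\gamma]=\alpha\gamma$ and $[\gamma'][\gamma]=[\gamma'\alpha\gamma]$.

\begin{lemma}\label{local}
Let $M$ and $M'$ be Chow motives on $X$.
\begin{enumerate}
\item The map $j^*:\Hom(M,M')\to\Hom(j^*M,j^*M')$ is onto, and its kernel consists of the $[\gamma]$.
\item Let $x$ be a generic point of $Z$. Every morphism $x^*M\to x^!M'$ is the germ $\gamma_x$ of some $\gamma$. If $\gamma_x=0$, then $[\gamma]$ vanishes on the complement in $X$ of a proper closed subset of $Z$.
\item If $\Hom(x^*M,x^!M')=0$ for all $x\in Z$, then the map in (1) is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the localization sequence together with $\Hom(\iota^*M,\iota^!M'[1])=0$; see also \cite[1.7]{Wi12}. For (2), a germ or its vanishing spreads to an open neighbourhood $Z^\circ$ of $x$ in $Z$. Now apply the same argument to $\iota^*M$, $\iota^!M'$ and $Z^\circ\subset Z$. Part (3) follows by Noetherian induction.
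\end{proof}

\begin{para}\label{unique}
Let $M$ be a rigid extension of $N$ along $j:V\hookrightarrow X$. Lifting morphisms by \ref{local}(1), one sees that $M$ is unique up to unique isomorphism, and that it is a summand of every Chow motive whose restriction to $V$ has $N$ as a summand. One also sees that $M$ stays rigid on every open subset containing $V$.
\end{para}

\section{Main results}

\subsection{Covers over a field}\label{sec:field}

\begin{para}\label{covers}
Let $A\in DM(K)$ have weights $\le0$. A \emph{cover} of $A$ is a morphism $A\to A_0$ to a Chow motive, through which every morphism from $A$ to an object of weights $\ge0$ factors.

A morphism to a Chow motive whose cone has weights $\le0$ is a cover, by orthogonality. Such covers exist by weight decomposition. If $A$ lies in the span of a collection of Chow motives, we may take $A_0$ in that span, and we may enlarge $A_0$ by any Chow summand. For these covers the kernel of $H^u(A)\to H^u(A_0)$ has weights $<u$. The same then holds for every cover.
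\end{para}

\begin{definition}
Let $w\in\Z$. A Chow motive $L$ is \emph{$w$-low} if $L\in\cS_{\half w}$ and $H^u(L)=0$ for $u\ge w$. Let $\cC_w$ be the span of $\cT_2$ and $\cS_{\half w}$.
\end{definition}

\begin{lemma}\label{lowhigh}
Every Chow motive in $\cC_w$ is a summand of some $L\oplus T$, where $L$ is $w$-low and $T\in\cT_2$ is a Chow motive with cohomology in degrees $\ge w$.
\end{lemma}
\begin{proof}
Put $p=\half w$. For $Z$ smooth projective, $h^{\ge2}(Z)^\vee\{-p\}$ has cohomology in degrees $\le2p-2<w$, so it is $w$-low. The rest of $h(Z)^\vee\{-p\}$ lies in $\cT_1$. By \ref{tame}(3) it remains to treat $h^i(Z)\{-l\}$ with $Z$ tame of dimension $\le2$ and $i\le2$. This motive is isomorphic to $h^i(Z)^\vee\{-i-l\}\in\cS_{i+l}$, and its cohomology sits in degree $i+2l$. If $i+2l<w$, then $2(i+l)\le w+1$, so it is $w$-low.
\end{proof}

\begin{lemma}\label{vanishing}
Let $A$ and $A'$ have weights $\le0$.
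\begin{enumerate}
\item If both have $w$-low covers, then $\Hom(A,D_wA')=0$.
\item If both lie in $\cC_w$, or if $A\in\cT_d$, then every morphism $A\to D_wA'$ factors through a tame motive.
\end{enumerate}
\end{lemma}
\begin{proof}
Given covers $A\to A_0$ and $A'\to A_0'$, every morphism $A\to D_wA'$ factors through a morphism $A_0\to D_wA'_0$.

For (1) let $A_0$ and $A'_0$ be $w$-low. Put $p=\half w$ and $q=2p-w\in\{0,1\}$. The motive $R=A_0^\vee\{-p\}\otimes A_0'^\vee\{-p\}$ is the image of a projector on some $h(Z)$, and it has no cohomology in degrees $\le2q$. The group $\Hom(A_0,D_wA_0')=\Hom(1,R\{q\})$ is the image of this projector on $CH^q(Z)$. If $q=0$ it vanishes, because $CH^0$ injects into $H^0$. If $q=1$ it lies in $\operatorname{Pic}^0(Z)_\Q$, because $H^2(R)=0$. The projector acts on $\operatorname{Pic}^0(Z)_\Q$ through an endomorphism of the Picard variety up to isogeny, and this endomorphism is zero because $H^1(R)=0$.

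For (2) with $A\in\cT_d$, take $A_0$ tame. Otherwise take $A_0=L\oplus T$ and $A_0'=L'\oplus T'$ as in \ref{lowhigh}. The component $L\to D_wL'$ is zero by (1), so the morphism factors through $T\oplus D_wT'$.
\end{proof}

The next lemma takes the place of conservativity, which is not known on $\cC_w$.

\begin{lemma}\label{prune}
Let $A$ have weights $\le0$.
\begin{enumerate}
\item If $A\in\cC_w$ and $H^u(A)=0$ for $u\ge w$, then $A$ has a $w$-low cover.
\item Let $A$ lie in the span of the Tate twists of a family of tame varieties, and assume $\Gr^W_uH^u(A)=0$ for $u\ge u_0$. Then $A$ is covered by a finite sum of motives $h^i(Z)\{-l\}$, with $Z$ in the family, $i\le\dim Z$ and $i+2l<u_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{covers}, together with \ref{lowhigh} in case (1) and \ref{tame}(3) in case (2), there is a triangle
\[ A\xrightarrow{(a',a'')}L\oplus T\longrightarrow C\longrightarrow \]
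in the given span with the following properties. The object $C$ has weights $\le0$, the motive $L$ has the required form, and $T$ is tame with cohomology in degrees $\ge w$, respectively $\ge u_0$.

By hypothesis $H^*(a'')=0$. The image of $H^*(A)$ therefore lies in $H^*(L)$, and $H^*(T)\to H^*(C)$ is injective. Choose a cover $C\to C_0$ in the span. Since $H^u(T)$ is pure of weight $u$, the map $H^*(T)\to H^*(C_0)$ is still injective. In case (2) the motive $C_0$ is tame. In case (1) we take $C_0=L_1\oplus T_1$ as in \ref{lowhigh}, and then $H^*(T)\to H^*(T_1)$ is injective for reasons of degree.

In both cases \ref{tame}(2) gives a morphism $C\to T$ which is left inverse to $T\to C$. The composite $A\to L\oplus T\to C\to T$ is zero, so $a''$ factors through $a'$. Hence $a':A\to L$ is a cover.
\end{proof}

\subsection{Spreading out}\label{sec:spread}
Let $X$ be a variety and $j:V\hookrightarrow X$ a smooth dense open subset.

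\begin{lemma}\label{algebraic}
Let $\phi$ be an endomorphism of a Chow motive $P$ on $X$ such that $j^*\phi$ is algebraic. Assume that for all $x\in X-V$ and all $\gamma:x^*P\to x^!P$, the morphism $x^!\phi\circ\gamma\circ x^*\phi$ factors through a tame motive. Then $\phi$ is algebraic.
\end{lemma}
\begin{proof}
Let $\iota:Z\hookrightarrow X$ be minimal among the closed subsets of $X-V$ for which some nonzero polynomial $q$ satisfies $q(\phi)|_{X-Z}=0$. Suppose that $Z$ has a generic point $x$. Write $q(\phi)=[\gamma]$, so that $g=\phi q(\phi)\phi=[\delta]$ with $\delta=\iota^!\phi\circ\gamma\circ\iota^*\phi$.

By assumption $\delta_x=\delta_2\delta_1$, with $\delta_1:x^*P\to T$, $\delta_2:T\to x^!P$ and $T$ tame. By \ref{tame}(1) a nonzero polynomial $q_1$ kills $\delta_1\alpha\delta_2\in\End(T)$. Then $gq_1(g)=[\delta q_1(\alpha\delta)]$, and the germ of $\delta q_1(\alpha\delta)$ at $x$ is $\delta_2q_1(\delta_1\alpha\delta_2)\delta_1=0$. As $gq_1(g)$ is a nonzero polynomial evaluated at $\phi$, \ref{local}(2) contradicts the minimality of $Z$. So $Z$ is empty.
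\end{proof}

For an algebraic $\phi$, the generalized eigenspaces of $\phi$ are summands of $P$, cut out by polynomials in $\phi$.

\begin{definition}
Let $\cL$ be a polarizable variation of Hodge structure of weight $n$ on $V_\CC$, let $x\in X-V$, and put $w=n+c(x)$. We say that $\cL$ satisfies $(W_d)$ at $x$ if $\Gr^W_u\mathcal H^{u-n}(IC(\cL))$ vanishes generically on $\bar x$ for $2\half w+2-d\le u<w$.
\end{definition}

\begin{proposition}\label{criterion}
Let $P$ be a Chow motive on $X$, let $e\in\Z$, and let $N$ be a summand of $j^*P$ with $r(N)=\cL[-n]$ for a local system $\cL$. Assume that at each $x\in X-V$, with $\nu=e+c(x)$, one of the following holds.
\begin{enumerate}[(a)]
\item $x^*P$ and $D_\nu x^!P$ lie in $\cT_d$, and $\cL$ satisfies $(W_d)$ at $x$.
\item $x^*P$ and $D_\nu x^!P$ lie in $\cC_\nu$. Moreover $P=\pi_*Q$, where $\pi:Y\to X$ is projective, $\dim Y=\dim X+e$, and $Q$ is a Chow motive with $r(Q)=IC_Y$.
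\item $x^*P$ and $D_\nu x^!P$ lie in $\cS_{\half\nu}$.
\end{enumerate}
Unless (a) holds at every point, assume also that $N\{n-e\}$ is a summand of $j^*P$. Then $N$ has a rigid extension. It is a summand of $P$ and realizes to $IC(\cL)[-n]$.
\end{proposition}
\begin{proof}
By \ref{vanishing}(2), every morphism $x^*P\to x^!P$ with $x\in X-V$ factors through a tame motive. So by \ref{algebraic}, an endomorphism of a summand of $P$ is algebraic as soon as its restriction to $V$ is.

\emph{Step 1: removing the summands supported on the boundary.} Among the summands $P'$ of $P$ with $j^*P'=j^*P$, choose one for which $r(P')$ has the fewest indecomposable summands. We claim that none of these is supported in $X-V$.

Otherwise $I^*_x(P')\neq0$ for some $x\in X-V$. We will find Chow motives $A_0$, $B_0$ and morphisms $a$, $b$ such that the composite
\[ \theta:B_0\xrightarrow{\ b\ }x^!P'\xrightarrow{\ \alpha\ }x^*P'\xrightarrow{\ a\ }A_0 \]
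is not numerically trivial. Observe that if $a$ is a cover and $b$ is the dual of a cover, then $H^*(B_0)$ maps onto $I^*_x(P')$, which injects into $H^*(A_0)$. This follows from \ref{covers} and the purity of $I_x^u$. For such $a$ and $b$ we thus have $H^*(\theta)\ne0$.

In case (a) we can take $A_0$ and $B_0$ tame, and then $\theta$ is numerically nontrivial by \ref{tame}.

In case (c) we can take $A_0=h(Z)^\vee\{-p\}$ and $B_0=h(Z')\{p-\nu\}$ with $p=\half\nu$. Then $\theta$ is a cycle of dimension $2p-\nu\le1$ on $Z\times Z'$. For such cycles homological and numerical equivalence agree \cite{Lie}.

In case (b) take a cover $x^*P\to L\oplus T$ as in \ref{lowhigh}, with $L$ $\nu$-low. Then $I^u_x(P)$ injects into $H^u(T)$ for $u\ge\nu$. Let $\eta:P\to P\{1\}$ be the cup product with a $\pi$-ample class. By the relative hard Lefschetz theorem \cite{Sai}, $\eta^i$ maps $I_x^{\nu-i}(P)$ isomorphically onto $I_x^{\nu+i}(P)(i)$. Finitely many of the composites $x^*P\xrightarrow{\eta^i}x^*P\{i\}\to T\{i\}$ therefore define a morphism from $x^*P$ to a tame motive $A_0$ which is injective on all of $I_x^*(P)$. Dually there is a morphism from a tame motive $B_0$ to $x^!P$ such that $H^*(B_0)$ maps onto $I^*_x(P)$. Composing with the inclusion of $P'$ and the projection to it gives $a$ and $b$ with $H^*(\theta)\neq0$. Again $\theta$ is numerically nontrivial by \ref{tame}.

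So there is a $\psi:A_0\to B_0$ such that $\theta\psi$ has nonzero trace. Then $\alpha b\psi a$ is not nilpotent on $H^*(x^*P')$. By \ref{local}(2), $b\psi a$ is the germ of some $\gamma$ on $\bar x$. The endomorphism $g=[\gamma]$ of $P'$ vanishes on $V$, so it is algebraic, and $r(g)$ is not nilpotent. The generalized $0$-eigenspace of $g$ then contradicts the choice of $P'$. This proves the claim.

\emph{Step 2: construction of $M$.} Put $t=n-e$, except that $t=0$ if (a) holds at every point. Then $N$ is a summand of both $j^*P'$ and $j^*P'\{-t\}$. By \ref{local}(1) there are $f:P'\to P'\{-t\}$ and $f':P'\{-t\}\to P'$ such that $j^*(f'f)$ is the projector onto $N$. Hence $f'f$ is algebraic. Let $M$ be its generalized $1$-eigenspace.

Then $j^*M=N$. As $f'f$ is invertible on $M$, the motive $M$ is a summand of both $P$ and $P\{-t\}$. By Step 1, $r(M)$ has no summand supported in $X-V$, so $r(M)=IC(\cL)[-n]$. Note that $(W_d)$ has not been used so far.

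\emph{Step 3: rigidity.} Let $x\in X-V$ and $w=n+c(x)$, and let $A$ be either $x^*M$ or $D_wx^!M$. By \ref{local}(3) and \ref{vanishing}(1) it is enough to show that $A$ has a $w$-low cover. By \eqref{support}, $H^u(A)=0$ for $u\ge w$.

In cases (b) and (c) we have $w=\nu+t$. By Step 2, $A$ lies in $\cC_\nu$ and also in $\cC_\nu\{-t\}=\cC_{\nu+2t}$. One of $\nu$ and $\nu+2t$ is $\le w$. So $A\in\cC_w$, and \ref{prune}(1) applies.

In case (a) put $p=\half w$ and $u_0=\min(w,2p+2-d)$. By $(W_d)$, \eqref{support} and \ref{prune}(2), $A$ is covered by a sum of motives $h^i(Z)\{-l\}\in\cS_{i+l}$ with $i\le d$ and $i+2l<u_0$. Then $2(i+l)\le2p+1$, so these motives are $w$-low.
\end{proof}

\subsection{Klt singularities}\label{sec:klt}
For a $\Q$-Cartier divisor $E$ and a curve $C$, the product $E\cdot C$ is defined in $CH_0(|E|\cap C)$. It is additive in $E$ and satisfies the projection formula, with supports \cite[\S2.3]{Ful}.

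\begin{proposition}\label{curves}
Let $(Y,\Delta)$ be a quasi-projective klt pair of any dimension over an algebraically closed field of characteristic $0$. Let $\rho:Y_0\to Y$ be a projective log resolution with exceptional prime divisors $E_i$. Then $C\mapsto(E_i\cdot C)_i$ maps the space of $1$-cycles spanned by the curves contracted by $\rho$ onto $\bigoplus_iCH_0(E_i)$.
\end{proposition}
\begin{proof}
Put $\Delta_0=\rho_*^{-1}\Delta+\sum E_i$. The pair $(Y_0,\Delta_0)$ is dlt, and $K_{Y_0}+\Delta_0\equiv\sum a_iE_i$ over $Y$ with all $a_i>0$. A minimal model program for this pair over $Y$ is also one for the klt pair $(Y_0,\Delta_0-\epsilon\sum a_iE_i)$. So by \cite{BCHM} there is a terminating program
\[ Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_m \]
over $Y$. All $(Y_l,\Delta_l)$ are $\Q$-factorial and dlt \cite[3.44]{KM}. On $Y_m$ the transform of $\sum a_iE_i$ is effective, exceptional and nef over $Y$, hence zero by the negativity lemma.

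The assertion of the proposition makes sense for each $Y_l\to Y$, and it is vacuous for $l=m$. It therefore suffices to deduce it for $Y'=Y_l$ from the assertion for $Y''=Y_{l+1}$.

Let $f:Y'\to Z$ be the extremal contraction, and let $g:Y''\to Z$ be the flip, or the identity if $f$ is divisorial. Let $E_i'$ be the exceptional divisors of $Y'\to Y$, let $E_i''$ be their transforms on $Y''$ (zero for a contracted divisor), and put $\bar E_i=f(E_i')$.

\emph{The map $f_*:CH_0(E'_i)\to CH_0(\bar E_i)$ is bijective.} Lowering the other coefficients of $\Delta_l$ slightly, we get a plt pair $(Y',E_i'+\Theta)$ with $-(K_{Y'}+E_i'+\Theta)$ ample over $Z$. Kawamata--Viehweg vanishing gives $R^1f_*\mathcal O(-E_i')=0$, so $E_i'\to\bar E_i$ has connected fibres. By adjunction $E'_i$ carries a klt pair whose log canonical divisor is anti-ample over $\bar E_i$. By \cite{HM}, the fibres of a morphism with these two properties are rationally chain connected.

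Sending a point of $\bar E_i$ to any point above it thus gives a well defined surjection from the zero-cycles on $\bar E_i$ to $CH_0(E_i')$. This map respects rational equivalence, because every curve in $\bar E_i$ is dominated by a curve in $E_i'$ and the coefficients are rational. It is inverse to $f_*$.

We must therefore show that the image $J$ of $C\mapsto(f_*(E_i'\cdot C))_i$ is all of $\bigoplus CH_0(\bar E_i)$.

\emph{Curves contracted by $f$.} Let $\Sigma\subset Z$ be the image of the exceptional locus of $f$. Choose an $f$-ample Cartier divisor $H$ and write $E'_i\equiv b_iH$ over $Z$. If $b_i\ne0$, then $E_i'$ meets every curve contracted by $f$, so $\Sigma\subset\bar E_i$. For $s\in\Sigma$, a $1$-cycle of $H$-degree one in $f^{-1}(s)$ has image $(b_i[s])_i$. Hence
\begin{equation}\label{ray}
(b_iz)_i\in J\quad\text{for all }z\in CH_0(\Sigma).
\end{equation}

\emph{Curves coming from $Y''$.} Let $\hat Y$ be the normalized graph of $Y'\dashrightarrow Y''$, with projections $p$ and $q$. Let $H''$ be the transform of $H$. The divisor $G=p^*H-q^*H''$ is supported over $\Sigma$. By the contraction theorem $E_i'-b_iH$ is the pullback of a $\Q$-Cartier divisor on $Z$, and $E_i''-b_iH''$ is the pullback of the same divisor. So $p^*E'_i-q^*E_i''=b_iG$.

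For a $1$-cycle $C$ on $\hat Y$ contracted in $Y$, the projection formula gives
\[ f_*(E_i'\cdot p_*C)-g_*(E_i''\cdot q_*C)=b_iz\quad\text{in }CH_0(\bar E_i), \]
where $z=(fp)_*(G\cdot C)\in CH_0(\Sigma)$ does not depend on $i$. By \eqref{ray}, $J$ contains $(g_*(E_i''\cdot q_*C))_i$.

Every $1$-cycle on $Y''$ contracted in $Y$ is of the form $q_*C$. So the assertion for $Y''$ shows that $J$ contains the sum of the $CH_0(\bar E_i)$ over those $i$ for which $E_i'$ is not contracted. If $f$ contracts $E'_i$, then $b_i\neq0$ and $\Sigma=\bar E_i$, and \eqref{ray} supplies the remaining factor.
\end{proof}

\begin{lemma}\label{correspondence}
Let $(Y,\Delta)$ be a klt pair over $k$, let $\rho:\tilde Y\to Y$ be a projective log resolution, and put $P_0=\rho_*1$. Let $U\subset Y$ be the largest open set over which $\rho$ is an isomorphism. There is a $\phi\in\End(P_0)$ with $\phi|_U=1$ such that, for every $y\in Y-U$, both $y^*\phi$ and $D_{c(y)}(y^!\phi)$ factor through objects of $\cS_{c(y)-2}$.
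\end{lemma}
\begin{proof}
Fix $y\in Y-U$, and put $c=c(y)$ and $K=k(y)$. The fibre $F=\tilde Y_y$ has dimension $\le c-1$. Its components $F_i$ of dimension $c-1$ are the generic fibres of the exceptional divisors with image $\bar y$, and they are smooth. So for all but finitely many $y$ there are none, and then $y^*P_0=h(F)\in\cS_{c-2}$. For each remaining $y$ we construct a $\phi_y\in\End(P_0)$ with $\phi_y|_U=1$ such that $y^*\phi_y$ factors through $\cS_{c-2}$.

Let $a:h(F)\to\bigoplus h(F_i)$ be the restriction. Its cone lies in $\cS_{c-2}$. Choose a surjection $F'\to F$ with $F'$ smooth projective, and let $b:D_ch(F')\to D_ch(F)=y^!P_0$ be the dual of the pullback. For $\Omega\supset K$ algebraically closed, $\psi=a\alpha b$ induces on $\Hom(1\{1-c\},-_\Omega)$ a map
\[ CH_1(F'_\Omega)\longrightarrow\textstyle\bigoplus_iCH_0(F_{i,\Omega}). \]
We claim that this map is onto.

Replace $Y$ by the generic fibre of a map from an affine neighbourhood of $y$ to an affine space, chosen to be dominant and generically finite on $\bar y$. This changes neither $y^*P_0$, $y^!P_0$ nor $\alpha$, and $y$ becomes a closed point. Extend the ground field to $\Omega$, and take the point over $y$ given by $K\subset\Omega$. The components of the $F_{i,\Omega}$ are now exactly the exceptional divisors over that point. Since $\alpha$ factors through $h(\tilde Y)$, our map is the push-forward to $\tilde Y$ followed by intersection with these divisors. Curves in other fibres do not meet them, so the claim follows from \ref{curves}.

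By \ref{diagonal} there is a $\sigma$ such that $1-\psi\sigma$ factors through $\cS_{c-2}$. By \ref{local}(2), $b\sigma a$ is the germ of some $\gamma$ on $\bar y$. Put $\phi_y=1-[\gamma]$. Then
\[ a\circ y^*\phi_y=a(1-\alpha b\sigma a)=(1-\psi\sigma)a . \]
In the Verdier quotient $DM(K)/\cS_{c-2}$ the right side is zero and $a$ is invertible. So $y^*\phi_y$ is zero there, which means that it factors through an object of $\cS_{c-2}$.

Let $\phi_1$ be the product of the $\phi_y$ in any order. Then $y^*\phi_1$ factors through $\cS_{c(y)-2}$ for every $y\in Y-U$. Let $\phi_1^t$ be its transpose under $\DD P_0\cong P_0\{\dim Y\}$. By \eqref{selfdual}, $\phi=\phi_1\phi_1^t$ has both required properties.
\end{proof}

The dimension enters only through the inequality $c-2\le\half c$, which holds exactly for $c\le5$.

\begin{theorem}\label{klt}
Let $Y$ be a klt variety of dimension $\le5$. The unit motive on the smooth locus has a rigid extension $IM_Y$. It realizes to $IC_Y$ and satisfies $\DD IM_Y\cong IM_Y\{\dim Y\}$. Moreover $y^*IM_Y\in\cS_{c(y)-2}$ whenever $c(y)\ge2$.
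\end{theorem}
\begin{proof}
Let $P_0$, $U$ and $\phi$ be as in \ref{correspondence}. Let $y\in Y-U$ and $c=c(y)$. The morphism $y^*\phi$ factors through some $A\in\cS_{c-2}\subset\cS_{\half c}$. Since $y^*P_0$ has weights $\le0$, we may replace $A$ by a weight truncation and assume that $A$ has weights $\le0$. Likewise $y^!\phi$ factors through $D_cA'$, with $A'\in\cS_{\half c}$ of weights $\le0$. By \ref{vanishing}(2) and \ref{algebraic}, $\phi$ is algebraic.

Let $P$ be its generalized $1$-eigenspace. Then $P|_U=1_U$. As $\phi$ is invertible on $P$, both $y^*P$ and $D_cy^!P$ lie in $\cS_{c-2}$. So \ref{criterion}(c), with $e=n=0$, gives a rigid extension $IM_Y$ of $1_U$ which is a summand of $P$ and realizes to $IC_Y$. By \ref{unique} it is self-dual and restricts to the unit on the smooth locus.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{para}\label{situation}
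Let $\pi:Y\to X$ be a proper surjective morphism of varieties, where $Y$ is either smooth, or klt of dimension $\le5$. Put $e=\dim Y-\dim X$. Let $j:V\hookrightarrow X$ be dense open, with $V$ and $W=\pi^{-1}V$ smooth. Let $N$ be a summand of $\pi_*1_W$ with $r(N)=\cL[-n]$ for a local system $\cL$.

We call $N$ \emph{symmetric} if $N\{n-e\}$ is also a summand of $\pi_*1_W$. This is trivially so if $n=e$. It also holds if $W/V$ is an abelian scheme and $N$ is a summand of $h^n(W/V)$, by the Lefschetz isomorphism $h^n\{n-e\}\cong h^{2e-n}$ of \cite{Kun}.
\end{para}

\begin{theorem}\label{main}
In the situation of \ref{situation}, assume that every $x\in X-V$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $Y$ is smooth along $Y_x$, and for some $d$ we have $h(Y_x)\in\cT_d$ and $\cL$ satisfies $(W_d)$ at $x$.
\item $\pi$ is projective, $N$ is symmetric, and $h(Y_x)\in\cC_{e+c(x)}$.
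\end{enumerate}
Then $N$ has a rigid extension $j_{!*}N$, and $r(j_{!*}N)=IC(\cL)[-n]$.
\end{theorem}
\begin{proof}
Let $Q=1_Y$ if $Y$ is smooth, and $Q=IM_Y$ otherwise. Put $P=\pi_*Q$, so that $j^*P=\pi_*1_W$. Let $x\in X-V$ and $\nu=e+c(x)=\dim Y-\dim\bar x$. By \eqref{selfdual} and proper base change,
\[ D_\nu x^!P\cong x^*P=h_c(Y_x,Q). \]
If $Y$ is smooth along $Y_x$ this is $h(Y_x)$, and hypothesis (a) or (b) of \ref{criterion} holds at $x$.

Otherwise we are in case (b) and $\nu\le5$. Let $G$ be the intersection of $Y_x$ with the singular locus of $Y$. A point $y\in G$ has $c(y)\ge2$ in $Y$, and its closure in $Y_x$ has dimension $\nu-c(y)$. Hence $h(G)\in\cS_{\nu-2}$.

By \ref{klt} and continuity, over a dense open subset $G^\circ$ of this closure, $Q$ lies in the span of motives $f_*1\{-l\}$ with $f$ smooth projective of relative dimension $\le c(y)-2-l$. So $h_c(G^\circ,Q)\in\cS_{\nu-2}$. Noetherian induction gives $h_c(G,Q)\in\cS_{\nu-2}$.

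Now $\cS_{\nu-2}\subset\cC_\nu$, and $Q$ is the unit on $Y_x-G$. By localization $h_c(Y_x-G)$ lies in $\cC_\nu$, and then so does $h_c(Y_x,Q)$. Thus \ref{criterion}(b) holds at $x$, and \ref{criterion} gives the theorem.
\end{proof}

\begin{corollary}\label{divisors}
In the situation of \ref{situation}, let $\dim Y\le5$, let $\pi$ be projective and let $N$ be symmetric. Consider the prime divisors $E\subset Y-W$ with $\dim E-\dim\pi(E)\ge3$. Assume that for each of them, every component of the geometric generic fibre of $E\to\pi(E)$ has a dominant rational map, with rationally connected general fibre, to a tame variety of dimension $\le2$. Then $N$ has a rigid extension, which realizes to $IC(\cL)[-n]$.
\end{corollary}
\begin{proof}
Let $x\in X-V$ and $\nu=e+c(x)$, so that $\dim Y_x\le\nu-1$. If $\nu\le3$, then $h(Y_x)\in\cS_{\nu-1}\subset\cC_\nu$.

Let $\nu$ be $4$ or $5$. Modulo $\cS_{\nu-2}\subset\cC_\nu$, the motive $h(Y_x)$ is the sum of the $h(F)$, where $F$ runs over resolutions of the components of dimension $\nu-1$. These components are generic fibres of divisors $E$ as in the statement. Since $h(F)$ is a summand of the motive of any alteration of $F$, we may pass to a finite extension of $k(x)$ and blow up. So we may assume that there is a morphism $F\to Z$ with rationally connected general fibre, where $Z$ is tame of dimension $\le2$.

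Let $l$ be its relative dimension. Pullback, followed by the $l$-th power of an ample class, is a morphism $h(Z)\{-l\}\to h(F)$. It is onto on zero-cycles over every algebraically closed field, because zero-cycles can be moved into general fibres. By \ref{diagonal}, $h(F)\in\cC_\nu$. So \ref{main}(b) holds.
\end{proof}

\begin{corollary}\label{lc}
Let $(X,\Delta)$ be a log canonical pair of dimension $\le5$, with a projective $\Q$-factorial dlt modification $\pi:(Y,\Delta_Y)\to(X,\Delta)$. For each $x\in X$ with $c(x)\ge4$, consider the log canonical centres $S$ of $(Y,\Delta_Y)$ which are minimal among those with image $\bar x$. Assume that each $S_x$ is birational to a tame variety of dimension $\le2$. Then $X$ has a rigid motivic intersection complex.
\end{corollary}
\begin{proof}
The variety $Y$ is klt. Let $E$ be an exceptional divisor with image $\bar x$, where $c(x)\ge4$. By adjunction, each geometric component of $E_x$ carries a dlt pair with numerically trivial log canonical divisor. The base of its maximal rationally connected fibration is not uniruled \cite{GHS}. By \cite[Proposition 19]{KX} this base is dominated by every log canonical centre of the pair, hence by a geometric component of some $S_x$. So it is birational to a tame variety of dimension $\le2$. Now apply \ref{divisors} with $N=1_V$.
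\end{proof}

\subsection{The remaining obstruction}\label{sec:limits}
For an abelian variety $A$ put $CH^p_{(s)}(A)=\Hom(1,h^{2p-s}(A)\{p\})$. Beauville \cite{Bea} conjectured that this group vanishes for $s<0$.

\begin{theorem}\label{beauville}
The following are equivalent.
\begin{enumerate}
\item In the situation of \ref{situation}, over any $k\subset\CC$, the motive $N$ has a rigid extension whenever $Y$ is smooth and each $h(Y_x)$, $x\in X-V$, lies in the span of the Tate twists of abelian varieties over finite extensions of $k(x)$.
\item The same holds in the special case where $k=\CC$, $X$ is smooth projective, $Y=A\times X$ for an abelian variety $A$, and $N=h^n(A)_V$.
\item $CH^p_{(s)}(B)=0$ for all complex abelian varieties $B$, all $p$ and all $s\le-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2).

Assume (3). Steps 1 and 2 of \ref{criterion} give an extension $M$ of $N$ which is a summand of $\pi_*1_Y$ and realizes to $IC(\cL)[-n]$. Let $x\in X-V$ and $w=n+c(x)$. By \eqref{support} and \ref{prune}(2), $x^*M$ and $D_wx^!M$ are covered by sums of motives $h^i(A)\{-l\}$, with $A$ abelian and $i+2l\le w-1$. For two such motives,
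\[ \Hom\big(h^i(A)\{-l\},D_w(h^{i'}(A')\{-l'\})\big)=\Hom\big(1,h^i(A)\otimes h^{i'}(A')\{p\}\big), \]
where $p=i+l+i'+l'-w$. After an abstract embedding of $k(x)$ into $\CC$, this group injects into a sum of groups $CH^p_{(s)}$ with $s=2p-i-i'\le-2$. So $\Hom(x^*M,x^!M)=0$, and (1) follows from \ref{local}(3).

Assume (2). Let $B$ be a complex abelian variety, let $p\ge0$ and put $n=2p+2$. Take $A=B\times A'$ with $A'$ abelian of dimension $p+1$. Take $X=B\times\PP^1$, $V=B\times\mathbb A^1$ and $M=h^n(A)_X$.

By \ref{unique}, $M$ is the sum of the rigid extension and a motive supported on $X-V$. The latter has zero realization, since $r(M)$ is a shifted constant sheaf. Its stalks are tame, so it is zero by \ref{tame}(1). Thus $M$ is rigid.

Put $R=h^n(A)^\vee\otimes h^n(A)$. By the projective bundle formula, the kernel of $\End(M)\to\End(N)$ is $\Hom(1,h(B)\otimes R\{-1\})$, so this group vanishes. Both $h^n(B)$ and $h^n(A')=1\{-p-1\}$ are summands of $h^n(A)$, so $h^n(B)\{p\}$ is a summand of $R\{-1\}$. For $i\ge n$, the motive $h^i(B)=\operatorname{Sym}^ih^1(B)$ is a summand of $h^{i-n}(B)\otimes h^n(B)$ \cite[\S5]{Sch}. Therefore $\Hom(1,h^i(B)\{p\})=0$ for all $i\ge2p+2$, which is (3).
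\end{proof}

The same argument applies to $X=\PP^1$ and $N=h^3(A)_V$ for an abelian threefold $A$. It shows that deleting $(W_3)$ from \ref{main} would already force the summand $\Hom(1,h^3(A)\otimes h^3(A)\{2\})$ of $CH^2_{(-2)}(A\times A)$ to vanish.

\begin{remark}\label{cones}
Let $X$ be the affine cone, with vertex $x$, over a smooth hypersurface $E\subset\PP^{m+1}_\CC$. Let $P$ be the direct image of the unit motive from the blow-up of $x$. Then $x^*P=h(E)$ and $x^!P=h(E)\{-1\}$. The map $\alpha$ is a multiple of the hyperplane class, so it factors through $h(\PP^{m+1})$.

Suppose that a rigid $IM_X$ exists. Then $P=IM_X\oplus x_*L$. The identity of $L$ factors through $\alpha$, so $L$ is a sum of Tate motives. Since $\Hom(1,1[-1])=0$ on $X-x$, rigidity gives $\Hom(x^*IM_X,x^!IM_X)=0$. Hence every element of $\Hom(x^*P,x^!P)=CH^{m-1}(E\times E)$ factors through $L\oplus L$, and so is a sum of exterior products.

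For a sextic fivefold $E$, the cone is a klt sixfold. For a quintic threefold it is a log canonical fourfold. In both cases the conclusion is predicted by the Bloch--Beilinson conjectures, and we know of no proof.
\end{remark}

\subsection{Shimura varieties}\label{sec:shimura}

\begin{para}\label{shimurasetup}
Let $(G,\mathfrak X)$ be a pure Shimura datum satisfying condition $(+)$ of \cite[\S8]{Wi17}: the connected centre of $G$ is isogenous to the product of a $\Q$-split torus and a torus with compact real points. Let $X$ be a component of the Baily--Borel compactification at a neat level, over the reflex field, and let $\pi:Y\to X$ be a smooth toroidal resolution as in \emph{loc.\ cit.}

A boundary stratum corresponds to a parabolic subgroup. Let $\mathfrak w$ be the Lie algebra of its unipotent radical and $\mathfrak u\subset\mathfrak w$ the part of weight $-2$. Put $d=\frac12\dim\mathfrak w/\mathfrak u$. The stratum has codimension $c=d+\dim\mathfrak u$, and $h(Y_x)\in\cT_d$ at each of its points; see \cite[8.4]{Wi17} and \cite[3.3.1, 3.3.2]{Va18}.
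\end{para}

\begin{corollary}\label{shimura}
If all simple factors of $G^{ad}_\CC$ have rank $\le2$, then $X$ has a rigid motivic intersection complex.
\end{corollary}
\begin{proof}
We show that on every stratum
\begin{equation}\label{ineq}
\Gr^W_u\mathcal H^u(IC_X)\ne0\ \Longrightarrow\ u+d\le c .
\end{equation}
This gives $(W_d)$ at each point $x$ of the stratum, since $c(x)\ge c$. Then \ref{main}(a) applies.

A component of $X_\CC$ has a finite cover by a product of Baily--Borel compactifications attached to the $\Q$-simple factors of $G^{ad}$. Its intersection complex is a summand of the direct image of that of the cover. By the K\"unneth formula we may therefore assume $G=\mathrm{Res}_{F/\Q}H$, with $F$ totally real of degree $f$ and $H$ adjoint of type $A_1$, $A_2$ or $C_2$.

If $d=0$, then \eqref{ineq} follows from the support condition. Otherwise the parabolic is the Borel subgroup in type $A_2$ or the Klingen parabolic in type $C_2$. Then $\mathfrak w_\CC$ is a sum of three dimensional Heisenberg algebras $\mathfrak w_\sigma$, indexed by the embeddings $\sigma$ of $F$. So $d=f$ and $c=2f$. The stratum is open in the boundary, so along it $IC_X$ is the truncation of $j_*\Q$ to degrees $<2f$.

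By the theorem of Burgos and Wildeshaus \cite{BW}, the stalk cohomology of $j_*\Q$ is built from the groups $H^a(\Gamma,H^b(\mathfrak w))$, with the weights coming from $H^b(\mathfrak w)$. Here $\Gamma$ is commensurable with $\mathcal O_F^\times$. We now use the action of the units, as in \cite{Cav}. The cohomology of $\mathfrak w_\sigma$ has weights $0,1,3,4$. On a tensor product of classes of weights $u_\sigma$, a unit $\epsilon$ acts by $\prod_\sigma\sigma(\epsilon)^{-u_\sigma}$. Such a character contributes only if it is trivial on a subgroup of finite index. By Dirichlet's unit theorem this forces all $u_\sigma$ to be equal.

So the only weights which occur are $0$, $f$, $3f$ and $4f$. A class of weight $u$ in degree $u<2f$ therefore has $u\le f=c-d$.
\end{proof}

\end{document}
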